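\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\vac}{\mathbf 1}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Quantum affine vertex algebras with a complex parameter and their modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

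\begin{abstract}
For every simple Lie algebra $\g$, every complex number $q$ with $|q|\ne1$ and every level, we associate to $U_q(\hat\g)$ a nondegenerate quantum vertex algebra over $\C$. Its underlying space consists of matrix coefficients of finite-dimensional modules of the quantum loop algebra. We prove that its $\N$-graded $\phi$-coordinated modules, with meromorphic correlation functions, are exactly the $\N$-graded modules of the even form of $U_q(\hat\g)$ at that level. At a nonnegative integral level, the integrable modules are exactly the modules of a quotient, and we obtain nondegenerate rational quantum vertex algebras. This gives a solution of the problem of Frenkel and Jing in all untwisted types, with $q$ a number rather than a formal parameter.
\end{abstract}

\section{Introduction}

In \cite{fj}, Frenkel and Jing asked for a theory of quantum vertex algebras that would be related to quantum affine algebras as vertex algebras are related to affine Lie algebras. The classical relation has three parts \cite{fz}. For each level there is a vertex algebra with an explicit underlying space. Its modules are the modules of the affine Lie algebra at that level. At a positive integral level, the integrable modules are the modules of a rational quotient.

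Most of the progress on this problem has been made with $q=e^\hbar$ formal. Etingof and Kazhdan \cite{ek} defined quantum vertex operator algebras over $\C[[\hbar]]$ and constructed examples in type $A$ from the quantum current of Reshetikhin and Semenov-Tian-Shansky \cite{rs}. Li \cite{li-h} developed the general $\hbar$-adic theory and applied it to the centrally extended double Yangian of $\mathfrak{sl}_2$. In that framework, correspondences between module categories were obtained by Ko\v zi\'c \cite{ko} in type $A$, by Kong \cite{k1} for quantum affinizations, and by Kong and Li \cite{kl} for double Yangians.

Less is known when $q$ is a complex number. Frenkel and Reshetikhin \cite{fr} proposed deformed chiral algebras, in which products of fields are meromorphic with poles on shifted diagonals; their examples come from free field realizations. Li \cite{li-F,li-phi} introduced $\phi$-coordinated quasi modules and showed that the Drinfeld currents on a restricted module generate a weak quantum vertex algebra. That algebra depends on the module, and the construction does not determine its structure. For $q$ a root of unity, Kong \cite{k2} recently constructed a quantum vertex algebra from Drinfeld currents, together with a fully faithful functor on modules whose image he determined.

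In this paper we establish all three parts of the classical relation, for every untwisted affine type and every complex $q$ with $|q|\ne1$. Let $A$ be the differential algebra generated by the matrix coefficients of the finite-dimensional simple modules of the quantum loop algebra. For each $c\in\C^\times$, which records the level, we make $A$ into a nondegenerate quantum vertex algebra $V_c$ over $\C$ in the sense of \cite{li-1} (Theorem \ref{t-qva}). Let $U_c$ be the even form of the quantum affine algebra, which contains only the squares of the Cartan generators. We show that $V_c$ acts on every $\N$-graded $U_c$-module, and faithfully on every Verma module (Theorem \ref{t-forward}). Our main result is that this gives an isomorphism between the categories of $\N$-graded $U_c$-modules and $\N$-graded $V_c$-modules (Theorem \ref{t-main}). At a nonnegative integral level we prove that integrability is equivalent to the vanishing of an ideal of $V_c$, and that the image of $V_c$ on a simple integrable module is a nondegenerate rational quantum vertex algebra (Theorem \ref{t-int}).

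The formula for the vertex operators of $V_c$ is that of \cite{rs,ek}, and it is a version with spectral parameter of Majid's transmutation \cite{ma}. We apply it to matrix coefficients of finite-dimensional modules, where the $R$-matrix is meromorphic by a theorem of Kazhdan and Soibelman \cite{ks}. The main difficulty is to recover the quantum affine algebra from a $V_c$-module. Such a module provides a single current $L(z)$, whereas the $R$-matrix presentations of \cite{rs,df} use its two halves. Over $\C[[\hbar]]$ the current is $1+O(\hbar)$ and can be split order by order. For complex $q$ we prove that it has a Birkhoff factorization, and then identify the factors. The even form appears for the same reason as in the work of Joseph and Letzter \cite{jl} in finite type. Theorem \ref{t-int} is an analogue of the integrability criterion of Ding and Miwa \cite{dm} for Drinfeld currents, with a different proof.

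Our module axiom is Li's with rational functions replaced by meromorphic ones, as in \cite{fr}, because the $R$-matrix contains infinite products. We do not treat $|q|=1$, twisted types, or modules without an $\N$-grading.

The paper is organized as follows. Section 2 introduces the algebra $A$ and proves a density lemma. Section 3 constructs $V_c$. Section 4 turns $U_c$-modules into $V_c$-modules, and Section 5 proves the converse. Section 6 treats integrable modules.

\section{Quantum loop algebras and their matrix coefficients}

In this section we fix conventions and introduce the space that will carry our quantum vertex algebras. The scalar field is $\C$, and $\N$ is the set of nonnegative integers. We fix $q\in\C^\times$ with $|q|\ne1$, and a value of $\log q$.

Let $\g$ be a finite-dimensional simple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\omega_i$ $(i\in I)$, weight lattice $P$, highest root $\theta$ and Coxeter number $h$. Short roots have square length $2$. Put $\hat I=I\cup\{0\}$ and $\alpha_0=-\theta$. Then $\sum_{i\in\hat I}\mathsf a_i\alpha_i=0$, where the $\mathsf a_i$ are positive integers with sum $h$. Set
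$$d_i=(\alpha_i,\alpha_i)/2,\qquad q_i=q^{d_i},\qquad \kappa_i=q_i-q_i^{-1}.$$

For $\gamma\in\C^\times$, let $U(\gamma)$ be generated by $e_i,f_i$ $(i\in\hat I)$ and the group algebra of $P$, with basis $K_\mu$. Writing $k_i=K_{\alpha_i}$, the relations are the affine $q$-Serre relations and
$$K_\mu e_i=q^{(\mu,\alpha_i)}e_iK_\mu,\quad K_\mu f_i=q^{-(\mu,\alpha_i)}f_iK_\mu,\quad [e_i,f_j]=\delta_{ij}\frac{\gamma k_i-\gamma^{-1}k_i^{-1}}{\kappa_i}.$$
This is $U_q(\hat\g)$ with Chevalley generators $e_i,f_i,\gamma k_i$ and with the central element equal to $\gamma^h$. The quantum loop algebra $H=U(1)$ is a Hopf algebra with
$$\Delta K_\mu=K_\mu\otimes K_\mu,\quad \Delta e_i=e_i\otimes1+k_i\otimes e_i,\quad \Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i .$$
We use the \emph{principal} grading, $\deg e_i=1=-\deg f_i$ for all $i\in\hat I$, and let $\tau_\zeta$ multiply degree $n$ by $\zeta^n$. The word \emph{weight} refers to $P$ unless we say otherwise. Degree and weight together determine an element of the affine root lattice. Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$, and let $U^\pm_n$ be their parts of degree $\pm n$.

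An $H$-module $W$ will always be finite-dimensional of type $1$. We write $\pi_W$ for the action, $\pr_\mu$ for the weight projections, $W(\zeta)$ for the pullback by $\tau_\zeta$, and $B_W=\pi_W(H)$. We use the following facts from \cite[Chapter 12]{cp} and \cite{be}.
\begin{itemize}
\item[(F1)] A simple module has a one-dimensional highest weight space. The simple modules of highest weight $\omega_i$ are the shifts of one module $W_{\omega_i}$. A simple module of highest weight $\lambda$ is a subquotient of a tensor product of such fundamental modules whose highest weights add up to $\lambda$.
\item[(F2)] For $i\in I$ and $m\ge1$ there is a simple (Kirillov--Reshetikhin) module of highest weight $m\omega_i$ in which the weight $m\omega_i-\alpha_i$ has multiplicity one.
\item[(F3)] The Drinfeld generators $x^\pm_{i,n}$ $(i\in I,\ n\in\Z)$ and the $K_\mu$ generate $H$. We have $x^+_{i,0}=e_i$, $x^-_{i,0}=f_i$, and $x^+_{i,n},\,k_i^{-1}x^-_{i,n}\in U^+$ for $n\ge1$. There is an element $h_{i,1}$ of degree $h$ and weight $0$ such that $[h_{i,1},x^\pm_{i,n}]=\pm(q_i+q_i^{-1})x^\pm_{i,n+1}$. It acts by a nonzero scalar on the highest weight space of $W_{\omega_i}$.
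\end{itemize}

The Drinfeld pairing of $U^-$ with $U^+$ is nondegenerate, since $q$ is not a root of unity \cite{da}. The universal $R$-matrix of $H$ has the form
$$\RR=q^\Omega\,\Xi,\qquad \Xi=\sum_sy_s\otimes x_s=1+\sum_{i\in\hat I}\kappa_i\,f_i\otimes e_i+\cdots .$$
Here $q^\Omega=\sum q^{(\mu,\nu)}\pr_\mu\otimes\pr_\nu$, and $\{x_s\}$, $\{y_s\}$ are bases of $U^+$, $U^-$. The element $x_s$ has degree $n_s$ and weight $\beta_s$, and $y_s$ has the opposite degree and weight. We have
\begin{equation}\label{e-R}
\RR\Delta(u)=\Delta^{\rm op}(u)\RR,\quad (\Delta\otimes1)\RR=\RR_{13}\RR_{23},\quad(1\otimes\Delta)\RR=\RR_{13}\RR_{12},
\end{equation}
and hence the Yang--Baxter equation. On $W_1(z_1)\otimes W_2(z_2)$, the element $\RR$ acts as the power series
$$R(t)=q^\Omega\,\Xi(t),\qquad \Xi(t)=\sum_st^{n_s}y_s\otimes x_s,\qquad t=z_2/z_1 .$$

\begin{thm}[\cite{ks}; see also {\cite[Theorem 2.1]{em}}]
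The series $R(t)$ converges near $0$ and extends to a meromorphic function on $\C$.
\end{thm}

The references use the homogeneous grading. Passing to the principal one replaces $t$ by $t^h$ and multiplies the matrix entries by powers of $t$. We identify the vector spaces $W_1\otimes W_2$ and $W_2\otimes W_1$. Wherever it is regular, $R(t)$ is then a morphism from $W_1(z_1)\otimes W_2(z_2)$ to $W_2(z_2)\otimes W_1(z_1)$.

The first part of the next lemma sharpens \cite[Proposition 4.1.3]{ks}. We write $S$ for the antipode.

\begin{lem}\label{l-dense}
{\rm(a)} For every $W$ we have $\pi_W(U^+)=\pi_W(U^-)=\pi_W(SU^+)=B_W$.

{\rm(b)} For generic $(z_1,\dots,z_n)$, the image of $H$ on $W_1(z_1)\otimes\cdots\otimes W_n(z_n)$ is $B_{W_1}\otimes\cdots\otimes B_{W_n}$.
\end{lem}

\begin{proof}
Fix $i\in I$ and a sign. The span of the $\pi_W(x^\pm_{i,n})$, $n\in\Z$, is finite-dimensional, and ${\rm ad}\,h_{i,1}$ maps it onto itself. So it is already spanned by the elements with $n\ge1$. By (F3), $\pi_W(U^+)$ contains the images of all $x^+_{i,n}$ and $k_i^{-1}x^-_{i,n}$. Since
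$$e_i\cdot k_i^{-1}f_i-q_i^2\,k_i^{-1}f_i\cdot e_i=q_i^2(1-k_i^{-2})/\kappa_i,$$
it contains the $\pi_W(k_i^{-2})$, hence all weight projections. Therefore it equals $B_W$. The other two equalities in (a) follow by applying this to the twist of $W$ by the Chevalley involution and to $W^*$.

On $W_1\otimes W_2(t)$, the elements $e_i$ and $tf_i$ act as $e_i\otimes1+t\,k_i\otimes e_i$ and $1\otimes f_i+t\,f_i\otimes k_i^{-1}$. By (a), some monomials in these operators form a basis of $B_{W_1}\otimes B_{W_2}$ at $t=0$. The same monomials form a basis for generic $t$. By induction, the equality in (b) holds at some point, and it is a Zariski open condition.
\end{proof}

A \emph{jet} of $W$ is a module $W\otimes\C[x]/(x^p)$ on which $u$ acts as $\pi_W(\tau_{e^x}u)$. Formulas involving the formal shift $W(e^x)$ are to be read on jets.

\begin{de}
Let $\CC$ be the category of subquotients of finite direct sums of tensor products of jets of simple modules. Let $A\subset H^*$ be the span of the matrix coefficients of the modules in $\CC$.
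\end{de}

The category $\CC$ is closed under tensor products, duals, shifts and jets. So $A$ is a Hopf algebra, with automorphisms $\tau_\zeta a=a\circ\tau_\zeta$ and with the derivation $\partial$ given by $(\partial a)(u)=n\,a(u)$ for $u$ of degree $n$. As a differential algebra, it is generated by the matrix coefficients of simple modules. It is the union of the subspaces $A_W=B_W^*$. Let $T_W\in B_W\otimes A_W$ be the canonical element, that is, the matrix of coefficients of $W$. Writing $T_i$ for $T_{W_i}$ in the $i$-th tensor factor, we have
$$T_{W_1\otimes W_2}=T_1T_2,\qquad T_{W(\zeta)}=\tau_\zeta T_W,\qquad T_{W(e^x)}=e^{x\partial}T_W .$$

By Tannaka duality, $A^*$ is the algebra of families $\xi_W\in\End W$ $(W\in\CC)$ that commute with all morphisms. We call such families \emph{natural}. The action of $\xi\in A^*$ on tensor products and on duals defines $\Delta\xi$ and $S\xi$. We say that $\xi$ has degree $n$ if $\xi_{W(\zeta)}=\zeta^n\xi_W$.

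The map $H\to A^*$ is injective on $U^-$. Indeed, its kernel there is graded. If $y\in U^-_n$ lies in it, then the component of degree $(-1,\dots,-1)$ of the iterated coproduct of $y$ vanishes in $(A^*)^{\otimes n}$. The terms of this component have distinct weights, and their coefficients are nonzero multiples of the pairings of $y$ with the monomials in the $e_i$. So $y=0$. In the same way the map is injective on $U^+$ and on $SU^+$.

\section{The quantum vertex algebras $V_c$}

In this section we define vertex operators on $A$. We first recall some notions from \cite{li-1}; see also \cite[Section 2]{li-h}.

A \emph{nonlocal vertex algebra} is a vector space $V$ with a vector $\vac$ and a linear map $Y(\cdot,x):V\to\Hom(V,V((x)))$. One requires that $Y(\vac,x)=1$, that $Y(a,x)\vac\in a+xV[[x]]$, and that for $a,b,b'\in V$ and $l$ large,
$$(x_0+x_2)^lY(a,x_0+x_2)Y(b,x_2)b'=(x_0+x_2)^lY(Y(a,x_0)b,x_2)b' .$$
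Then $Y(a,x)\vac=e^{x\mathcal D}a$ for an operator $\mathcal D$. By \cite[Corollary 5.3]{li-1}, $V$ is $\mathcal S$-local, that is, a \emph{weak quantum vertex algebra}, if and only if every $Y(a,x)b$ is a finite sum
\begin{equation}\label{e-skew}
\sum_jg_j(x)\,e^{x\mathcal D}Y(b_j,-x)a_j,\qquad g_j\in\C((x)),\quad a_j,b_j\in V .
\end{equation}
Put $\F=\C((x_1))\cdots((x_n))$. One calls $V$ \emph{nondegenerate} if for every $n$ the map
$$Z_n:\ g\otimes a_1\otimes\cdots\otimes a_n\mapsto g\,Y(a_1,x_1)\cdots Y(a_n,x_n)\vac$$
is injective on $\F\otimes V^{\otimes n}$. A nondegenerate weak quantum vertex algebra is a \emph{quantum vertex algebra}: its $\mathcal S$-locality is given by a unique operator $\mathcal S(x)$, which is unitary and satisfies the Yang--Baxter equation, the shift condition and the hexagon identity (\cite[Proposition 1.11]{ek}, \cite[Theorems 4.8 and 5.11]{li-1}).

Fix $c\in\C^\times$. For $W_1,W_2\in\CC$, define operators on $\End W_1\otimes\End W_2$ by
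$$\Gamma(t)(X\otimes X')=R(t)(X\otimes X'),\qquad \Psi(t)(X\otimes X')=(X\otimes1)R(t)(1\otimes X').$$
They are meromorphic and preserve $B_{W_1}\otimes B_{W_2}$. They are invertible at $t=0$, where they are diagonal in a basis of matrix units. Hence
$$J(t)=\Psi(ct)^{-1}\Gamma(t)$$
is meromorphic, with meromorphic inverse. It is compatible with the surjections $B_{W\oplus W'}\to B_W$ in each factor, so the next definition makes sense.

\begin{de}
Let $V_c$ be the vector space $A$, with $\vac$ the unit of $A$ and with $Y$ defined on matrix entries by
\begin{equation}\label{e-Y}
Y(T_1,x)T_2=J(e^{-x})\big(T_{W_1(e^x)\otimes W_2}\big).
\end{equation}
Here $J(e^{-x})$ stands for its Laurent expansion at $x=0$. Equivalently,
$$Y(T_1,x)\,R(ce^{-x})\,T_2=R(e^{-x})\,(e^{x\partial}T_1)\,T_2 .$$
\end{de}

\begin{thm}\label{t-qva}
For every $c\in\C^\times$, $V_c$ is a nondegenerate quantum vertex algebra over $\C$, with $\mathcal D=\partial$. The $\tau_\zeta$ are automorphisms of $V_c$, and $V_c$ is generated by the matrix coefficients of the simple $H$-modules.
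\end{thm}

\begin{proof}
If $W_1$ or $W_2$ is trivial, then $J=1$. This gives $Y(\vac,x)=1$ and $Y(a,x)\vac=e^{x\partial}a$.

For associativity, take three modules $W_i(z_i)$. Write $\Gamma_{ij}$ for $\Gamma(z_j/z_i)$ and $\Psi_{ij}$ for $\Psi(cz_j/z_i)$, acting in the factors $i,j$. By (\ref{e-R}), the operators $J$ of the pairs $(W_1\otimes W_2,W_3)$ and $(W_1,W_2\otimes W_3)$ are
$$J_{12,3}=\Psi_{23}^{-1}\Psi_{13}^{-1}\Gamma_{13}\Gamma_{23},\qquad J_{1,23}=\Psi_{13}^{-1}\Psi_{12}^{-1}\Gamma_{13}\Gamma_{12}.$$
Left and right multiplications commute. Hence $\Gamma_{12}$ commutes with $\Psi_{13}$ and $\Psi_{23}$, and $\Psi_{12}$ commutes with $\Psi_{23}$. The Yang--Baxter equation gives $\Gamma_{23}\Psi_{12}\Psi_{13}=\Psi_{13}\Psi_{12}\Gamma_{23}$. Therefore
\begin{align*}
J_{12}J_{12,3}&=\Psi_{23}^{-1}\Psi_{12}^{-1}\Psi_{13}^{-1}\,\Gamma_{12}\Gamma_{13}\Gamma_{23},\\
J_{23}J_{1,23}&=\Psi_{23}^{-1}\Psi_{12}^{-1}\Psi_{13}^{-1}\,\Gamma_{23}\Gamma_{13}\Gamma_{12},
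\end{align*}
and the two are equal by the Yang--Baxter equation.

Set $(z_1,z_2,z_3)=(e^{x_1},e^{x_2},1)$ and apply this common operator to the matrix $T_{W_1(z_1)\otimes W_2(z_2)\otimes W_3}$. The result has the form $x_1^{-l}x_2^{-l}(x_1-x_2)^{-l}G(x_1,x_2)$, where $G$ has entries in $A[[x_1,x_2]]$. Apply (\ref{e-Y}) twice, the second time to jets. This shows that the expansion of the result in nonnegative powers of $x_2/x_1$ is $Y(T_1,x_1)Y(T_2,x_2)T_3$. It also shows that its expansion with $x_1=x_2+x_0$, in nonnegative powers of $x_0/x_2$, is $Y(Y(T_1,x_0)T_2,x_2)T_3$. Weak associativity follows.

Let $J'$ be the operator $J$ of the pair $(W_2,W_1)$. The intertwining property of $R$ and (\ref{e-Y}) give
\begin{align*}
T_{W_1(e^x)\otimes W_2}&=R(e^{-x})^{-1}\,T_{W_2\otimes W_1(e^x)}\,R(e^{-x}),\\
T_{W_2\otimes W_1(e^x)}&=e^{x\partial}J'(e^x)^{-1}\big(Y(T_2,-x)T_1\big).
\end{align*}
Substituting these in (\ref{e-Y}), we obtain (\ref{e-skew}).

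Iterating (\ref{e-Y}), with $z_i=e^{x_i}$, we get
\begin{equation}\label{e-n}
Y(T_1,x_1)\cdots Y(T_n,x_n)\vac=J_{(n)}\big(T_{W_1(z_1)\otimes\cdots\otimes W_n(z_n)}\big),
\end{equation}
where $J_{(n)}$ is a product of operators $\Gamma_{ij}$ and $\Psi_{ij}^{-1}$ with $i<j$. It is invertible on $\F\otimes\bigotimes_iB_{W_i}$. Suppose that $\varphi\in\F\otimes\bigotimes_iA_{W_i}$ lies in the kernel of $Z_n$. Evaluating (\ref{e-n}) on elements of $H$, we see that $\varphi\circ J_{(n)}$ vanishes on the image of $H$ in $\F\otimes\bigotimes_iB_{W_i}$. The $z_i$ are algebraically independent, so this image spans by Lemma \ref{l-dense}(b). Thus $\varphi=0$.

Finally, $J$ is unchanged when both modules are shifted by $\zeta$, so $\tau_\zeta$ is an automorphism. Since $J$ is invertible, a subalgebra of $V_c$ that contains $A_{W_1}$ and $A_{W_2}$ contains $A_{W_1}A_{W_2}$. This gives the last assertion.
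\end{proof}

\section{From quantum affine algebras to $V_c$-modules}

In this section we define $V_c$-modules and construct them from modules of the quantum affine algebra.

\begin{de}\label{d-mod}
A \emph{graded $V_c$-module} is a vector space $M=\bigoplus_{m\in\N}M_m$ with a linear map
$$V_c\to(\End M)[[z,z^{-1}]],\qquad a\mapsto Y_M(a,z)=\sum_{n\in\Z}a[n]z^n,$$
such that $a[n]M_m\subset M_{m+n}$, $Y_M(\vac,z)=1$ and $Y_M(\tau_\zeta a,z)=Y_M(a,\zeta z)$. In addition, for $a,b\in V_c$, $v\in M_m$ and $v'\in M_{m'}^*$ there must be a meromorphic function $g$ on $\C$ with
\begin{align*}
\langle v',Y_M(a,z_1)Y_M(b,z_2)v\rangle&=z_2^{m'-m}g(z_2/z_1),\\
\langle v',Y_M(Y(a,x)b,z)v\rangle&=z^{m'-m}g(e^{-x}).
\end{align*}
The right sides are expanded at $z_2/z_1=0$ and at $x=0$, respectively. Morphisms preserve degrees.
\end{de}

\begin{rem}
If $g$ is required to be rational, with denominator independent of $v$ and $v'$, this is the graded form of an equivariant $\phi$-coordinated quasi module for $\phi(z,x)=ze^x$ \cite{li-phi,jklt}. Taking $b=\vac$ gives $Y_M(e^{x\partial}a,z)=Y_M(a,ze^x)$. The expansion of a product at a shifted diagonal $z_1=\zeta z_2$ is given by $Y(\tau_\zeta a,x)b$. So the fields are closed under operator products at all shifted diagonals, as is required in \cite{fr}.
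\end{rem}

Choose $\gamma$ with $\gamma^2=c^{-1}$. The \emph{even form} $U_c$ is the subalgebra of $U(\gamma)$ generated by
$$E_i=e_i,\qquad F_i=\gamma^{-1}k_if_i,\qquad D_\mu=K_{2\mu}.$$
By the triangular decomposition, $U(\gamma)$ is free of finite rank over $U_c$. Moreover $U_c$ is presented by the $q$-Serre relations for the $E_i$ and for the $F_i$, the group relations for the $D_\mu$, and
\begin{gather}
D_\mu E_i=q^{2(\mu,\alpha_i)}E_iD_\mu,\qquad D_\mu F_i=q^{-2(\mu,\alpha_i)}F_iD_\mu,\label{e-U1}\\
q^{(\alpha_i,\alpha_j)}E_iF_j-F_jE_i=\delta_{ij}(D_{\alpha_i}-c)/\kappa_i .\label{e-U2}
\end{gather}
A \emph{graded $U_c$-module} is an $\N$-graded module on which $E_i,F_i,D_\mu$ have degrees $-1,1,0$. Every highest weight $U(\gamma)$-module is an example.

For a character $\chi:P\to\C^\times$, let $M(\chi)$ be the Verma module, generated by a vector $v_\chi$ of degree $0$ with $E_iv_\chi=0$ and $D_\mu v_\chi=\chi(\mu)v_\chi$. Let $L(\chi)$ be its simple graded quotient. We also regard $\chi$ as the element $\sum\chi(\mu)\pr_\mu$ of $A^*$.

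Put $\bar x_s=x_sK_{-\beta_s}$ and $\bar y_s=\gamma^{-n_s}K_{\beta_s}y_s$. The $\bar x_s$ form a basis of $SU^+$, and the $\bar y_s$ form a basis of the algebra generated by the $F_i$. For a graded $U_c$-module $M$ and $W\in\CC$, define an operator series on $W\otimes M$ by
\begin{equation}\label{e-L}
L_W(z)=\Big(\sum_sz^{n_s}\bar x_s\otimes\bar y_s\Big)\Big(\sum_\mu\pr_\mu\otimes D_\mu\Big)\Big(\sum_sz^{-n_s}y_s\otimes x_s\Big).
\end{equation}
This is the current of \cite{rs}. It is natural in $W$, so $Y_M(T_W,z)=L_W(z)$ defines a linear map $Y_M$ on $V_c$.

From now on $t=z_2/z_1$. For a natural family $X_W$ of operators on $W\otimes M$, we write $X_i$ for $X_{W_i}$. We write $X_{12}$ and $X_{21}$ for its values on $W_1(z_1)\otimes W_2(z_2)$ and $W_2(z_2)\otimes W_1(z_1)$. The symbol $L_W$ means $L_W(1)$, viewed as a matrix of blocks
$$L_W^{m',m}\in\End W\otimes\Hom(M_m,M_{m'}).$$

\begin{thm}\label{t-forward}
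With this $Y_M$, every graded $U_c$-module $M$ is a graded $V_c$-module. For every $\chi$, the map $Y_{M(\chi)}$ is injective.
\end{thm}

\begin{proof}
Embed $M$ in $U(\gamma)\otimes_{U_c}M$, and let $e_i,f_i$ act on $W[z,z^{-1}]$ as $ze_i,z^{-1}f_i$. On the tensor product of these two modules, the Cartan factor of the universal $R$-matrix of $U_q(\hat\g)$ is $\sigma\sum_\mu\pr_\mu\otimes K_\mu$, where $\sigma$ is the substitution $z\mapsto\gamma z$. The identities (\ref{e-R}) use only the commutation relations of this factor with the generators, so they hold even if $M$ is not a weight module. Moving the Cartan factors together gives
$$\RR_{M,W}\RR_{W,M}=\sigma^2L_W(z).$$

Number $M$ as the third factor. Two applications of the Yang--Baxter equation give
$$(\RR_{31}\RR_{13})\,\RR_{12}\,(\RR_{32}\RR_{23})=\RR_{31}\RR_{32}\RR_{12}\RR_{13}\RR_{23}=\RR_{12}\,(\RR_{32}\RR_{31}\RR_{13}\RR_{23}).$$
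By (\ref{e-R}), the last bracket is $\sigma_1^2\sigma_2^2L_{12}$. Moving $\sigma_2^2$ to the left on the left side, we obtain
\begin{equation}\label{e-fus}
L_1(z_1)\,R(ct)\,L_2(z_2)=R(t)\,L_{12}.
\end{equation}
In other words, $L_1(z_1)L_2(z_2)=J(t)(L_{12})$. By (\ref{e-L}), each block of $L_{12}$ is a Laurent polynomial in $z_1,z_2$, and its expansion at $z_1=z_2e^x$ is the corresponding block of $Y_M(T_{W_1(e^x)\otimes W_2},z_2)$. Comparison with (\ref{e-Y}) gives the last axiom of Definition \ref{d-mod}. The other axioms are immediate from (\ref{e-L}).

On $M(\chi)$ we have
\begin{equation}\label{e-top}
Y_M(a,z)v_\chi=\sum_sz^{n_s}a(\bar x_s\chi)\,\bar y_sv_\chi .
\end{equation}
The vectors $\bar y_sv_\chi$ are linearly independent, and the $\bar x_s\chi$ span every $B_W$ by Lemma \ref{l-dense}(a). So (\ref{e-top}) vanishes only for $a=0$.
\end{proof}

The operator $\RR_{M,W}\RR_{W,M}$ commutes with the coproducts of $e_i$ and $k_if_i$. Hence
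\begin{equation}\label{e-int}
\begin{aligned}
L_W(z)\,(ze_i\otimes1+k_i\otimes E_i)&=(cze_i\otimes1+k_i\otimes E_i)\,L_W(z),\\
L_W(z)\,(cz^{-1}k_if_i\otimes1+k_i\otimes F_i)&=(z^{-1}k_if_i\otimes1+k_i\otimes F_i)\,L_W(z).
\end{aligned}
\end{equation}
We shall use these relations in Section 6.

\section{From $V_c$-modules to quantum affine algebras}

In this section we prove that every graded $V_c$-module comes from a graded $U_c$-module. Fix a graded $V_c$-module $M$ and put $L_W(z)=Y_M(T_W,z)$. For a block matrix $X$, let $X(z)$ have the blocks $z^{m'-m}X^{m',m}$. Then $L_{W(z)}=L_W(z)$. We call $X$ \emph{raising} if $X-1$ has nonzero blocks only for $m'>m$, and \emph{lowering} if it has them only for $m'<m$.

\begin{lem}\label{l-poly}
The blocks of $L_{12}$ are Laurent polynomials in $z_1,z_2$, and
\begin{equation}\label{e-star}
L_1(z_1)\,R(ct)\,L_2(z_2)=R(t)\,L_{12}=L_{21}\,R(t).
\end{equation}
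\end{lem}

\begin{proof}
Put $G=J(t)^{-1}(L_1(z_1)L_2(z_2))$. A matrix coefficient of $G^{m',m}$ is $z_2^{m'-m}$ times a meromorphic function of $t$, with a pole of order at most $m'$ at $0$. By Definition \ref{d-mod} and (\ref{e-Y}), its expansion at $t=e^{-x}$ is the corresponding coefficient of $Y_M(T_{W_1(e^x)\otimes W_2},z_2)$. So $G$ is regular at $t=1$ and equals $L_{12}$ there. Replacing $W_1$ by $W_1(\zeta)$, we see that $G$ is regular and equal to $L_{12}$ for every $t\in\C^\times$.

Naturality gives $R(t)L_{12}=L_{21}R(t)$, which proves (\ref{e-star}). Interchanging $W_1$ and $W_2$, we get $L_{12}=R_{21}(1/t)L_{21}R_{21}(1/t)^{-1}$. Hence the coefficients of $L_{12}^{m',m}$ also have poles of bounded order at $t=\infty$.
\end{proof}

\begin{prop}\label{p-birk}
There is a unique factorization $L_W=N^+_WD_WN^-_W$ with $N^+_W$ raising, $N^-_W$ lowering, and $D_W$ block diagonal and invertible. The factors are natural, and $N^\pm_{W(z)}=N^\pm_W(z)$, $D_{W(z)}=D_W$. Moreover,
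\begin{gather}
D_{12}=D_2\,q^\Omega D_1q^{-\Omega}=q^{-\Omega}D_1q^\Omega\,D_2,\label{e-D}\\
N^+_{21}=N^+_1(z_1)\cdot\Ad(D_1q^\Omega)N^+_2(z_2),\qquad N^-_{12}=\Ad(q^\Omega D_2)^{-1}N^-_1(z_1)\cdot N^-_2(z_2),\label{e-N}\\
\tilde N^-_1\;\Xi(ct)\;N^+_2(z_2)=N^+_2(z_2)\;D_2\,\Xi(t)D_2^{-1}\;\tilde N^-_1,\label{e-cross}
\end{gather}
where $\tilde N^-_1=q^{-\Omega}N^-_1(z_1)q^\Omega$.
\end{prop}

\begin{proof}
Fix $n\ge0$ and discard all blocks with $m>n$ or $m'>n$. Assume inductively that the diagonal blocks $D_W^{m,m}$ with $m<n$ have been found for all $W$, that they are invertible, and that $D_{12}^{m,m}$ is independent of $z_1,z_2$ for $m<n$. Gauss elimination gives a unique factorization of the truncated $L_W$, in which $D_W^{n,n}$ is not yet known to be invertible. The new blocks are noncommutative polynomials in the blocks of $L_W$ and the inverses of the earlier diagonal blocks. So the factors are natural, they transform under shifts as stated, and the blocks of $N^\pm_{12}$ and $D_{12}$ are Laurent polynomials. By homogeneity, $D_{12}$ depends only on $t$.

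Put $\Phi=N_1^+(z_1)^{-1}L_{21}R(t)N_2^-(z_2)^{-1}$. Since $N^-_{21}R(t)=R(t)N^-_{12}$, it has the factorization
\begin{equation}\label{e-Phi1}
\Phi=X\cdot D_{21}R(t)\cdot Z,\qquad X=N_1^+(z_1)^{-1}N^+_{21},\quad Z=N^-_{12}N_2^-(z_2)^{-1}.
\end{equation}
On the other hand, (\ref{e-star}) gives
\begin{equation}\label{e-Phi2}
\Phi=D_1N_1^-(z_1)\,R(ct)\,N_2^+(z_2)D_2+\mathcal E .
\end{equation}
The error $\mathcal E$ comes from the intermediate degrees greater than $n$ in the product of $L_1$ and $L_2$. Thus $\mathcal E^{m',m}$ is $z_1^{m'}z_2^{-m}t^{n+1}$ times a power series in $t$.

We use two normalizations: (i) $(z_1,z_2)=(1,t)$, and (ii) $(z_1,z_2)=(1/t,1)$. In each of them $\Phi$ is a power series in $t$, with constant term
$$\text{(i)}\quad D_1N_1^-q^\Omega D_2,\qquad\qquad\text{(ii)}\quad D_1q^\Omega N_2^+D_2 .$$
These matrices are triangular, and their diagonal blocks $D_1q^\Omega D_2$ are invertible for $m<n$. So Gauss elimination can be carried out over the ring of power series. By uniqueness, $X$, $D_{21}$ and $Z$ are regular at $t=0$ in both normalizations.

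Now interchange $W_1$ and $W_2$. We find that $D_{12}$, the matrix $N^+_{12}$ in (ii), and the matrix $N^-_{21}$ in (i) are regular at $t=\infty$. The morphism $R_{21}(1/t)$ is regular and invertible there. Hence $D_{21}$, the matrix $X$ in (ii), and the matrix $Z$ in (i) are regular at $\infty$ as well. Being Laurent polynomials, they are constant. In particular $D_{21}=D_1q^\Omega D_2q^{-\Omega}$. By symmetry this gives the first equality in (\ref{e-D}). The second follows by setting $t=0$ in $R(t)D_{12}=D_{21}R(t)$.

To see that $D_W$ is invertible, take $W_2=W$ and $W_1=W^*$ in (\ref{e-D}). The evaluation map ${\rm ev}:W^*\otimes W\to\C$ is a morphism, so ${\rm ev}\cdot q^{-\Omega}D_1q^\Omega\cdot D_2={\rm ev}$. Since ${\rm ev}$ is nondegenerate, ${\rm ev}\cdot q^{-\Omega}D_1q^\Omega={\rm ev}\cdot D'_2$ for some operator $D'$ on $W\otimes M_{\le n}$, and then $D'D_W=1$. Next take $W_1=W$, with $W_2$ a module whose dual is $W$. The coevaluation $\C\to W_2\otimes W_1$ and the formula for $D_{21}$ give a right inverse in the same way. This completes the induction.

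The constant values of $X$ in (ii) and $Z$ in (i) can be read from the two constant terms above. With homogeneity, this gives (\ref{e-N}). Finally, substitute (\ref{e-D}) and (\ref{e-N}) in (\ref{e-Phi1}), compare with (\ref{e-Phi2}), and let $n\to\infty$. After cancelling $D_1q^\Omega$ on the left and $D_2$ on the right, we obtain (\ref{e-cross}).
\end{proof}

We now identify the three factors, beginning with the middle one.

\begin{lem}\label{l-D}
There is a homomorphism $\mu\mapsto D_\mu$ from $P$ to the group of graded automorphisms of $M$ such that $D_W=\sum_\mu\pr_\mu\otimes D_\mu$ for all $W\in\CC$.
\end{lem}

\begin{proof}
Choose weight bases, and regard each $D_W$ as a matrix with entries in $\End M$. An entry has \emph{type} $(\mu,\mu')$ if its column has weight $\mu$ and its row has weight $\mu'$. For entries $d$ and $d'$ of types $(\mu,\mu')$ and $(\nu,\nu')$, in any two modules, (\ref{e-D}) says that
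$$dd'=q^{(\mu'-\mu,\,\nu+\nu')}d'd .$$
Combining this with the relation for $(d',d)$, we get
\begin{equation}\label{e-iso}
dd'\ne0\quad\Longrightarrow\quad(\mu',\nu')=(\mu,\nu),
\end{equation}
an equality of inner products. Define $\rho^\vee$ by $(\rho^\vee,\alpha_i)=1$ for $i\in I$. The operator $\sum_\mu e^{2\pi\sqrt{-1}(\rho^\vee,\mu)/h}\pr_\mu$ is an isomorphism between $W$ and $W(e^{2\pi\sqrt{-1}/h})$, so it commutes with $D_W$. Hence $(\rho^\vee,\mu'-\mu)\in h\Z$ for every nonzero entry.

Let $d\ne0$ be an entry of type $(\mu,\mu')$. We claim that $\mu'=\mu$. Since $D_W$ is invertible, a nonzero operator has nonzero product with some entry of any given column. So there is a nonzero product of $d$ with two entries from the highest weight column of each $W_{\omega_i}$, say of types $(\omega_i,\omega_i')$ and $(\omega_i,\omega_i'')$. Entries commute up to nonzero scalars, so (\ref{e-iso}) applies to any two factors of this product. The weights of $W_{\omega_i}$ have length at most $|\omega_i|$, and therefore $\omega_i'=\omega_i''$. It follows that $\omega_i\mapsto\omega_i'$ extends to an isometry $\vartheta$, and that $\mu'=\vartheta\mu$.

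The vector $\vartheta^{-1}\rho^\vee/h$ has the same length as $\rho^\vee/h$ and differs from it by an element of the coroot lattice. But $\rho^\vee/h$ lies in the open fundamental alcove, so it is the unique shortest vector in its coset \cite[Chapter 21]{cs}. Thus $\vartheta\rho^\vee=\rho^\vee$. Then the weight $\omega_i'$ of $W_{\omega_i}$ has the same height as $\omega_i$, so it equals $\omega_i$. This proves the claim.

Consequently all entries commute, and $D_{12}=D_{21}=D_1D_2$. The coefficient of $t$ in $R(t)D_{12}=D_{21}R(t)$ shows that $D_1D_2$ commutes with $\sum\kappa_if_i\otimes e_i$. The $\alpha_i$ are distinct, so it commutes with each $f_i\otimes e_i$. That is,
$$(D^{-1}f_iD)_1\,(e_i)_2=(f_i)_1\,(De_iD^{-1})_2 .$$
Hence there are invertible operators $\epsilon_i$ on $M$, independent of $W$ and commuting with all entries, such that
$$D_We_iD_W^{-1}=e_i\otimes\epsilon_i,\qquad D_Wf_iD_W^{-1}=f_i\otimes\epsilon_i^{-1}.$$

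Let $D_{\omega_i}$ be the operator by which $D$ acts on the highest weight space of $W_{\omega_i}$, and extend multiplicatively to $P$. By (F1), $D$ acts as $D_\lambda$ on the highest weight space of every simple module of highest weight $\lambda$. Let $i\in I$. By (F1) and (F2), some tensor product of two shifts of $W_{\omega_i}$ has a composition factor of highest weight $2\omega_i$ in which $2\omega_i-\alpha_i$ has multiplicity one. This weight has multiplicity two in the tensor product, so it is the highest weight of another composition factor. On that weight space $D$ acts as $D_{2\omega_i}\epsilon_i^{-1}$. Thus $\epsilon_i=D_{\alpha_i}$. Conjugation by $D$ multiplies $h_{i,1}$ by $\prod_j\epsilon_j^{\mathsf a_j}$, and this product is $1$ by (F3). So $\epsilon_0=D_{\alpha_0}$ too.

It follows that $D_W(\sum\pr_\mu\otimes D_\mu)^{-1}$ commutes with $H$. It is the identity on the highest weight space of a simple module, hence on the whole module. On a jet of $W$ the current is $L_W(ze^x)$, whose middle factor is $D_W$. So the operator is the identity on jets of simple modules. It is natural and multiplicative, so it is the identity on all of $\CC$.
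\end{proof}

Substitute (\ref{e-N}), and its version with $W_1$ and $W_2$ interchanged, in $R(t)N^\pm_{12}=N^\pm_{21}R(t)$. Set $z_2=0$ for $N^+$ and $z_1=\infty$ for $N^-$. We find that $q^\Omega D_2q^\Omega$ commutes with $N_1^+$, and that $q^\Omega D_1q^\Omega$ commutes with $N_2^-$. By Lemma \ref{l-D}, this means that
\begin{equation}\label{e-KD}
K_{2\mu}\otimes D_\mu\ \text{ commutes with }\ N^\pm_W\quad\text{for all }\mu\in P .
\end{equation}
So (\ref{e-N}) becomes
\begin{equation}\label{e-N2}
N^+_{12}=N_2^+(z_2)\cdot q^{-\Omega}N_1^+(z_1)q^\Omega,\qquad N^-_{12}=q^\Omega N_1^-(z_1)q^{-\Omega}\cdot N_2^-(z_2).
\end{equation}

Let $\mathfrak B^\pm\subset A^*$ be the image of the subalgebra generated by $U^\pm$ and the $K_\mu$.

\begin{lem}\label{l-prim}
Let $\xi\in A^*$ have degree $\pm n$, with $n>0$, and weight $\beta$. Suppose that
$$\Delta\xi-\xi\otimes K_{\mp\beta}-1\otimes\xi$$
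lies in $\mathfrak B^\pm\otimes\mathfrak B^\pm$ and involves only nonzero degrees in both factors. Then $\xi\in SU^+_n$ for the upper sign, and $\xi\in U^-_n$ for the lower sign.
\end{lem}

\begin{proof}
Take the lower sign. We first show that $\xi\in\mathfrak B^-$. Suppose that $\beta\ne0$. By naturality, $R(t)\Delta\xi=\Delta^{\rm op}\xi\,R(t)$ on $W_1(z_1)\otimes W_2(z_2)$. In the coefficient of $z_1^{-n}z_2^0$, the terms that involve $R(0)$ contribute
$$q^\Omega(\xi\otimes K_\beta)-(\xi\otimes1)q^\Omega=\big(\xi\otimes(K_{2\beta}-1)\big)q^\Omega .$$
For every other term, the matrix elements in $W_2$ are elements of $\mathfrak B^-$ acting on $W_1$. Take the diagonal matrix element at a vector of weight $\nu$ with $(\nu,\beta)\ne0$. This gives $\xi K_\nu\in\mathfrak B^-$.

Suppose that $\beta=0$. The antipode axiom gives $S\xi+\xi\in\mathfrak B^-$, and hence $S^2\xi-\xi\in\mathfrak B^-$. Put $\bar d=\sum_i\mathsf a_id_i/h>0$, and choose $\eta$ with $d_i=\bar d+(\eta,\alpha_i)$ for all $i\in\hat I$. Since $S^2e_i=q_i^{-2}e_i$ and $S^2f_i=q_i^2f_i$, the automorphism $S^2$ is $\tau_{q^{-2\bar d}}$ composed with conjugation by $\sum q^{-2(\eta,\mu)}\pr_\mu$. So $S^2\xi=q^{2\bar dn}\xi$. As $|q|\ne1$, again $\xi\in\mathfrak B^-$.

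Now write $\xi=\sum_\mu u_\mu K_\mu$ with $u_\mu\in U^-_n$. The component of $\Delta\xi$ of degree $(0,-n)$ gives $\sum K_\mu\otimes u_\mu K_\mu=1\otimes\xi$. Thus $\xi=u_0$.

For the upper sign, use the intertwiner $R_{21}(1/t)^{-1}$ in place of $R(t)$. Its leading term is $q^{-\Omega}$, and its first components lie in $\mathfrak B^+$. The same argument gives $\xi\in\mathfrak B^+$, and then $\xi\in U^+_nK_{-\beta}$.
\end{proof}

\begin{thm}\label{t-main}
For every $c\in\C^\times$, the construction of Theorem \ref{t-forward} is an isomorphism from the category of graded $U_c$-modules onto the category of graded $V_c$-modules.
\end{thm}

\begin{proof}
Let $M$ be a graded $V_c$-module. Take the coefficient of $z^{\pm n}$ in $N^\pm_W(z)$, and then a matrix coefficient in $M$. This gives an element of $A^*$ of degree $\pm n$. By (\ref{e-N2}) and induction on $n$, its weight components satisfy the hypothesis of Lemma \ref{l-prim}. The maps from $U^-$ and $SU^+$ to $A^*$ are injective, so
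$$N^-(z)=\sum_sz^{-n_s}y_s\otimes E(x_s),\qquad N^+(z)=\sum_sz^{n_s}\bar x_s\otimes F(K_{\beta_s}y_s).$$
Here $E$ is a uniquely determined linear map $U^+\to\End M$, and $F$ is a uniquely determined linear map on the algebra generated by the $k_if_i$.

The coproduct identities in (\ref{e-R}) can be written as
\begin{align*}
\sum_s\Delta(y_s)\otimes x_s&=\sum_{s,s'}y_s\otimes K_{-\beta_s}y_{s'}\otimes x_sx_{s'},\\
\sum_s\Delta(\bar x_s)\otimes K_{\beta_s}y_s&=\sum_{s,s'}\bar x_{s'}\otimes\bar x_sK_{-\beta_{s'}}\otimes(K_{\beta_s}y_s)(K_{\beta_{s'}}y_{s'}).
\end{align*}
Comparing them with (\ref{e-N2}), we see that $E$ and $F$ are algebra homomorphisms. Hence $E_i=E(e_i)$ and $F_i=F(k_if_i)$ satisfy the $q$-Serre relations. They have degrees $-1$ and $1$. The coefficients of $z^{\pm1}$ in (\ref{e-KD}) give (\ref{e-U1}). The coefficient of $z_1^{-1}z_2$ in (\ref{e-cross}) reads
\begin{multline*}
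\sum_{i,j}\kappa_i\kappa_j\,f_i\otimes k_ie_jk_j^{-1}\otimes E_iF_j+c\sum_i\kappa_i\,f_i\otimes e_i\otimes1\\
=\sum_{i,j}\kappa_i\kappa_j\,f_i\otimes e_jk_j^{-1}k_i\otimes F_jE_i+\sum_i\kappa_i\,f_i\otimes e_i\otimes D_{\alpha_i}.
\end{multline*}
The terms for distinct pairs $(i,j)$ have distinct weights, so this is (\ref{e-U2}).

Thus $M$ is a graded $U_c$-module, and $L_W(z)$ is given by (\ref{e-L}). By the uniqueness in Proposition \ref{p-birk}, the two constructions are mutually inverse. Finally, a degree-preserving map commutes with all $L_W$ if and only if it commutes with their three factors. This holds if and only if it commutes with $U_c$.
\end{proof}

\section{Integrable modules and rational quotients}

In this section we study the annihilators of simple modules and prove an analogue of the Frenkel--Zhu theorem. The algebra $H$ acts on $V_c$ by the twisted adjoint action
$$(u\act a)(X)=\sum a\big(\tau_c(Su_{(1)})\,X\,u_{(2)}\big),\qquad X\in H .$$
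Each $A_W$ is a submodule of type $1$. The matrix coefficient $X\mapsto\langle w',Xw\rangle$ has weight $\mu-\mu'$ if $w\in W_\mu$ and $w'\in W_{\mu'}^*$. On a graded module $M$, the relations (\ref{e-int}) become
\begin{equation}\label{e-ad}
\begin{aligned}
E_iY_M(a,z)-Y_M(k_i\act a,z)E_i&=z\,Y_M(e_i\act a,z),\\
F_iY_M(a,z)-Y_M(k_i\act a,z)F_i&=cz^{-1}Y_M(k_if_i\act a,z).
\end{aligned}
\end{equation}
In particular, on $L(\chi)$ we have
\begin{equation}\label{e-mode}
u\cdot a[n]v_\chi=(u\act a)[n-p]v_\chi\qquad\text{for }u\in U^+_p .
\end{equation}

Let $\II_\chi$ be the kernel of $Y_{L(\chi)}$. By Definition \ref{d-mod}, it is a two-sided ideal stable under the $\tau_\zeta$. So $V_c/\II_\chi$ is a weak quantum vertex algebra.

\begin{prop}\label{p-ann}
For every $\chi$ we have
$$\II_\chi=\{a\mid Y_{L(\chi)}(a,z)v_\chi=0\}=\{a\mid(u\act a)(\chi)=0\text{ for all }u\in H\}.$$
Moreover, $V_c/\II_\chi$ is a nondegenerate quantum vertex algebra.
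\end{prop}

\begin{proof}
The middle set is stable under $U^+$ by (\ref{e-mode}), hence under $H$ by Lemma \ref{l-dense}(a). By the second relation in (\ref{e-ad}) and induction on the degree, its elements annihilate $L(\chi)$. This gives the first equality. Since $L(\chi)$ is simple, $a[n]v_\chi=0$ if and only if $U^+_n\,a[n]v_\chi=0$. As $a[0]v_\chi=a(\chi)v_\chi$, the second equality follows from (\ref{e-mode}) and Lemma \ref{l-dense}(a).

Let $C_i\subset B_{W_i}$ be the orthogonal complement of $\II_\chi\cap A_{W_i}$. By what we have proved, $C_i$ is generated by $\chi$ under the transpose of the action $\act$. Iterating (\ref{e-fus}) gives
$$L_1(z_1)\cdots L_n(z_n)=J_{(n)}\big(L_{W_1(z_1)\otimes\cdots\otimes W_n(z_n)}\big).$$
So the matrix coefficients of this product on $L(\chi)$ are meromorphic functions on $(\C^\times)^n$ with values in $\bigotimes_iC_i$. Let $\mathcal C'$ be their span over the field of meromorphic functions.

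By (\ref{e-ad}), $\mathcal C'$ is stable under the action of $H$ through the iterated coproduct shifted by $z_1,\dots,z_n$. By Lemma \ref{l-dense}(b), it is stable under $H^{\otimes n}$. It contains the diagonal coefficient $J_{(n)}(\chi^{\otimes n})$ at $v_\chi$. This coefficient tends to the cyclic vector $\chi^{\otimes n}$ as all $z_{i+1}/z_i\to0$, so it is itself cyclic. Hence $\mathcal C'$ is the whole space.

Now let $\varphi\in\F\otimes\bigotimes_iC_i^*$ lie in the kernel of $Z_n$ for $V_c/\II_\chi$. Apply $Y_{L(\chi)}$ to (\ref{e-n}). We see that $\varphi$ kills the expansions of all these matrix coefficients at $z_i=e^{x_i}$. Expansion embeds the field of meromorphic functions in $\F$, so $\varphi=0$.
\end{proof}

For the rest of the paper we assume that
$$c^h=q^{-2d_0\ell},\qquad\ell\in\N,$$
so that the level is $\ell$. A graded $U_c$-module is \emph{integrable} if every $F_i$ is locally nilpotent on it. Let $\mathcal X$ be the finite set of characters $\chi$ such that $\chi(\alpha_i)=cq_i^{2n_i}$ with $n_i\in\N$ for all $i\in\hat I$. For $\chi\in\mathcal X$, the affine weight $\Lambda=\sum n_i\Lambda_i$ is dominant of level $\ell$. As a $U^+$-module, $L(\chi)$ is the usual integrable module of highest weight $\Lambda$.

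The integrable graded modules are exactly the direct sums of degree shifts of the $L(\chi)$ with $\chi\in\mathcal X$. This is the complete reducibility theorem of \cite[Chapter 6]{lu}, applied to $U(\gamma)\otimes_{U_c}M$. Its proof by the quantum Casimir operator uses only the nondegeneracy of the pairing and the fact that $q$ is not a root of unity.

For a dominant weight $\lambda$, let $W^\lambda$ be a tensor product of modules as in (F2), one for each $i$ with $(\lambda,\alpha_i)\ne0$, whose highest weights add up to $\lambda$. In $W^\lambda$, the weight $\lambda$ has multiplicity one, and each $\lambda-\alpha_i$ has multiplicity at most one. Let $w_0$ be the longest element of the Weyl group of $\g$.

\begin{lem}\label{l-null}
Let $\chi\in\mathcal X$ and $\mu=\lambda-w_0\lambda$. Suppose that $(\mu,\alpha_i)>3d_0\ell$ for some $i\in I$. Then $\II_\chi$ contains every element of $A_{W^\lambda}$ whose weight is conjugate to $\mu$ under the Weyl group.
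\end{lem}

\begin{proof}
The weights of the module $A_{W^\lambda}/(\II_\chi\cap A_{W^\lambda})$ are invariant under the Weyl group. So it suffices to treat an element $b$ of weight $\mu$. Suppose that $b\notin\II_\chi$. By Proposition \ref{p-ann}, there is a smallest $n$ with $v=b[n]v_\chi\ne0$. By (\ref{e-top}), $v$ is an affine weight vector of level $\ell$ with finite part $\bar\Lambda+\mu$, where $\bar\Lambda$ is the finite part of $\Lambda$.

For $j=1,2,3$, let $u_j\in U^+$ be a root vector for the positive real root $j\delta-\alpha_i$. It is the image of some $e_l$ under Lusztig's braid group action \cite[Chapter 40]{lu}. Its degree is $p_j=jh-1$. The inner product of this root with the affine weight of $v$ is
$$jd_0\ell-(\bar\Lambda+\mu,\alpha_i)<0 .$$
On an integrable module $u_j$ is conjugate to $e_l$, and $e_l$ is injective on a weight space whose weight pairs negatively with its root. Hence $u_jv\ne0$ for $j=1,2,3$.

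The three elements $u_j\act b$ have weight $\mu-\alpha_i$. This weight has multiplicity at most two in $(\End W^\lambda)^*$, and hence in $A_{W^\lambda}$. So for some $j\le3$ there is a relation $u_j\act b=\sum_{j'<j}c_{j'}\,u_{j'}\act b$. By (\ref{e-mode}),
$$u_jv=\sum_{j'<j}c_{j'}\,(u_{j'}\act b)[n-p_j]v_\chi=\sum_{j'<j}c_{j'}\,u_{j'}\,b[n-p_j+p_{j'}]v_\chi .$$
The right side is zero by the minimality of $n$. This is a contradiction.
\end{proof}

\begin{thm}\label{t-int}
Let $c^h=q^{-2d_0\ell}$ with $\ell\in\N$, and put $\II=\bigcap_{\chi\in\mathcal X}\II_\chi$.

{\rm(a)} The graded modules of the weak quantum vertex algebra $V_c/\II$ are exactly the integrable graded $U_c$-modules.

{\rm(b)} For each $\chi\in\mathcal X$, the nondegenerate quantum vertex algebra $V_c/\II_\chi$ is rational. That is, all its graded modules are completely reducible, and it has finitely many simple ones up to isomorphism and degree shift.
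\end{thm}

\begin{proof}
Integrable graded modules are annihilated by $\II$, by complete reducibility. Conversely, let $M$ be a graded $V_c$-module annihilated by $\II$. By Theorem \ref{t-main} it is a graded $U_c$-module, and $Y_M$ is given by (\ref{e-L}).

Fix $j\in\hat I$. Put $m=2d_0\ell+1$ and $\lambda=m\beta$, where $\beta$ is the dominant root of $\g$ conjugate to $\alpha_j$. Then $\mu=\lambda-w_0\lambda=2m\beta$ satisfies the hypothesis of Lemma \ref{l-null}. The weights $\pm m\alpha_j$ have multiplicity one in $W^\lambda$. Let $a$ be the matrix coefficient from the weight space $-m\alpha_j$ to the weight space $m\alpha_j$. It has weight $-2m\alpha_j$, so $a\in\II$. Also $a(e_j^{2m})\ne0$, by the representation theory of $U_{q_j}(\mathfrak{sl}_2)$.

Let $v\in M$ be singular, that is, annihilated by all the $E_i$. Up to a scalar, $e_j^{2m}$ is the only element of $U^+$ of degree $2m$ and weight $2m\alpha_j$. Hence (\ref{e-L}) shows that $a[2m]v$ is a nonzero scalar times $F_j^{2m}D_{-m\alpha_j}v$. The $D_\nu$ permute the singular vectors. So $F_j^{2m}$ annihilates every singular vector of $M$, and likewise of every graded subquotient of $M$.

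Let $M(n)$ be the submodule generated by $M_0,\dots,M_n$. The quotient $M(n)/M(n-1)$ is spanned by monomials in the $F_i$ applied to singular vectors. By the $q$-Serre relations, $F_j$ is locally nilpotent on it. Hence $F_j$ is locally nilpotent on $M$. This proves (a).

Since $\II\subset\II_\chi$, part (b) follows from (a), complete reducibility and Proposition \ref{p-ann}.
\end{proof}

\end{document}
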